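\documentclass{amsart}

\title{An Exact Value for the Ramsey Number $R(K_6-P_3, K_5-e)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\makeatletter
\let\c@equation\c@theorem
\makeatother
\numberwithin{equation}{section}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\hJ}{\widehat{J}}

\begin{document}

\begin{abstract}
We prove that $R(K_6-P_3, K_5-e)=30$. This strengthens Angeltveit's theorem that $R(K_5,K_5-e)=30$, and it becomes false if an edge is added to either graph. The main step is to prove that $R(K_6-P_3,K_4)=25$.
\end{abstract}

\maketitle

\section{Introduction}
For graphs $G$ and $H$, the Ramsey number $R(G,H)$ is the least $n$ for which every red-blue colouring of the edges of $K_n$ has a red copy of $G$ or a blue copy of $H$. Copies need not be induced. The known small values are collected in \cite{Ra}.

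Let $P_3$ be the path on three vertices and write $\hK_s = K_{s+1}-P_3$. Thus $\hK_s$ consists of a $K_s$ and one more vertex, joined to all but two vertices of the $K_s$. We write $\cR(s,t,n)$ for the set of graphs on $n$ vertices with no $K_s$ and no independent $t$-set.

Angeltveit \cite{An} recently showed by computer that $R(K_5,K_5-e)=30$, matching a lower bound of Exoo \cite{Ex90}. Our main result is that the same $30$ vertices force a larger red graph.

\begin{theorem} \label{t:main}
$R(K_6-P_3,K_5-e)=30$.
\end{theorem}

No edge can be added to either graph, because $R(K_6-e,K_5-e)=37$ by \cite{GV} and $R(K_5,K_5)\geq 43$ by \cite{Ex89}. So if $G$ is obtained by joining a new vertex to $k$ vertices of $K_5$, then $R(G,K_5-e)=30$ if and only if $k\leq 3$.

Extensions of this kind go back to Burr, Erd\H{o}s, Faudree and Schelp \cite{BEFS}, who showed that attaching a vertex of small degree to a clique does not change a classical Ramsey number. The closest earlier work is by Chappelon, Montejano and Ram\'irez Alfons\'in \cite[Section 3.2]{CMR}. They proved that $R(G,K_5-e)=R(K_5,K_5-e)$ for $k\leq 2$, and observed that their argument would cover $k=3$ if $R(K_5,K_5-e)$ were at least $32$. Combined with \cite{An} and \cite{HM}, their method gives $R(K_6-P_3,K_5-e)\leq 31$.

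We deduce Theorem \ref{t:main} from the corresponding strengthening of McKay and Radziszowski's theorem \cite{McRa} that $R(K_5,K_4)=25$.

\begin{theorem} \label{t:25}
$R(K_6-P_3,K_4)=25$.
\end{theorem}

The best earlier bounds that we know of are $25\leq R(K_6-P_3,K_4)\leq 27$, from \cite[Section 4.2]{CMR}.

A vertex can also be added on the blue side. Let $\hJ$ be obtained from $K_5-e$ by joining a new vertex to one vertex of degree $3$ and one vertex of degree $4$.

\begin{theorem} \label{t:both}
We have
\begin{enumerate}
\item $R(K_6-P_3,\hJ)=30$,
\item $R(K_6-P_3,K_5-P_3)=25$,
\item $R(K_6-P_3,K_6-P_3)\leq 46$.
\end{enumerate}
\end{theorem}

Part (2) extends the equality $R(K_5,K_5-P_3)=25$ of Boza \cite{Bo} and of Calvert, Schuster and Radziszowski \cite{CSR}. Part (3) extends the bound $R(K_5,K_5)\leq 46$ of Angeltveit and McKay \cite{AnMc46}. Five one-vertex extensions of $K_5-e$ remain undecided; see Section \ref{s:end}.

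All our lower bounds follow from those just quoted, so only the upper bounds need proof. We use the cited computer results as inputs, and everything else is done by hand. In outline, a counterexample to Theorem \ref{t:25} contains a red $K_5$, and we sort the other vertices by their red neighbours in it. Some linear equations then force a very regular structure, in which two counts of the blue triangles disagree.

\section{Some small Ramsey graphs} \label{s:small}
Besides the results quoted above and $R(K_3,K_3)=6$, we use the following values from \cite{Ra}:
\begin{align*}
R(K_4,K_3)&=9, & R(K_4,K_4-e)&=11, & R(K_3,K_5-e)&=11,\\
R(K_5,K_3)&=14, & R(K_5,K_4-e)&=16, & R(K_4,K_5-e)&=19.
\end{align*}
We also need two pieces of census data. The first is classical; see for example \cite{RK}. Let $\Gamma$ be the cycle $v_0v_1\cdots v_7$ together with the chords $v_0v_4$ and $v_1v_5$.

\begin{fact} \label{f:348}
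Up to isomorphism, $\cR(3,4,8)$ consists of $\Gamma$, $\Gamma+v_2v_6$ and $\Gamma+v_2v_6+v_3v_7$.
\end{fact}

These graphs have $10$, $11$ and $12$ edges. In each of them all degrees are $2$ or $3$, and every vertex of degree $2$ has a neighbour of degree $3$. At least four vertices have degree $3$, with equality only for $\Gamma$.

\begin{fact}[{\cite[Table 1]{AnMc48}}] \label{f:4524}
A graph in $\cR(4,5,24)$ with a vertex of degree $13$ has at least $119$ edges.
\end{fact}

\begin{lemma} \label{l:gamma}
No induced $2K_2$ in $\Gamma$ contains exactly two vertices of degree $3$.
\end{lemma}

\begin{proof}
Suppose there is one. If its two vertices of degree $3$ are non-adjacent, they are $\{v_0,v_5\}$ or $\{v_1,v_4\}$. Their partners are then $\{v_7,v_6\}$ or $\{v_2,v_3\}$, which are adjacent. If they are adjacent, then one lies in $\{v_0,v_5\}$ and one in $\{v_1,v_4\}$. So they are joined both to $v_6v_7$ and to $v_2v_3$, the only candidates for the second edge.
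\end{proof}

Two observations will be used constantly. In a colouring with no red $\hK_s$, every vertex outside a red $K_s$ has at least three blue neighbours in it. Moreover, the red neighbourhood of any vertex contains no red $\hK_{s-1}$.

\begin{lemma} \label{l:clique}
Let $s\in\{4,5\}$, and consider a colouring that has a red $K_s$ but no red $\hK_s$.
\begin{enumerate}
\item If there is no blue triangle, then there are at most $2s$ vertices.
\item If $s=4$ and there is no blue $K_4$, then there are at most $12$ vertices.
\end{enumerate}
In particular, $R(\hK_4,K_3)=9$ and $R(\hK_5,K_3)=14$.
\end{lemma}

\begin{proof}
Let $Q$ be the red $K_s$. In (1), any two vertices outside $Q$ have a common blue neighbour in $Q$. So the vertices outside $Q$ form a red clique, and there are at most $s$ of them. The two Ramsey numbers, which are well known, follow from (1). In (2), any three vertices outside $Q$ have a common blue neighbour in $Q$. So there is no blue triangle outside $Q$, and at most $8$ vertices lie outside $Q$.
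\end{proof}

The next value is due to Hoeth and Mengersen \cite{HM}. We include a short proof.

\begin{lemma} \label{l:16}
$R(\hK_5,K_4-e)=16$.
\end{lemma}

\begin{proof}
Suppose a colouring of $K_{16}$ has neither graph. It has a red $K_5$, say $Q$. For each of the other $11$ vertices $x$, choose a pair $P_x\subset Q$ containing all red neighbours of $x$ in $Q$. If $P_x$ meets $P_y$, then $x$ and $y$ have two common blue neighbours, so $xy$ is red.

Some $q\in Q$ lies in at least five of the pairs, and hence in exactly five, as there is no red $K_6$. The corresponding vertices form a red $K_5$, say $Q'$. The remaining six vertices are not a red clique, so two of them, $y$ and $z$, have disjoint pairs. These pairs cover $Q\setminus\{q\}$, so every vertex of $Q'$ is joined in red to $y$ or to $z$. Then $y$ or $z$ has three red neighbours in $Q'$, a contradiction.
\end{proof}

\section{A reduction to 25 vertices} \label{s:reduction}
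We show here that Theorem \ref{t:25} implies Theorem \ref{t:main}. The first step is the pigeonhole argument of \cite{BEFS, CMR}.

Suppose a colouring of $K_{30}$ has no red $\hK_5$ and no blue $K_5-e$. By \cite{An} it has a red $K_5$, say $Q$. The blue neighbourhood of a vertex contains no blue $K_4-e$, so by Lemma \ref{l:16} it has at most $15$ vertices. Hence at most $75$ blue edges leave $Q$. Each of the $25$ other vertices sends at least three blue edges to $Q$, so each sends exactly three.

By Theorem \ref{t:25}, these $25$ vertices contain a blue $K_4$. It sends $12$ blue edges to $Q$, so some vertex of $Q$ has at least three blue neighbours in it. This gives a blue $K_5-e$, a contradiction.

\section{Some linear equations} \label{s:equations}
Throughout this section and the next, we fix a colouring of $K_{25}$ with no red $\hK_5$ and no blue $K_4$. Let $F$ be the graph of blue edges. The words \emph{edge}, \emph{neighbour}, \emph{degree} and \emph{triangle} now refer to $F$, so red cliques are independent sets. We identify a set $S$ of vertices with the subgraph it induces, and write $e(S)$ for its number of edges. A vertex does not count as its own non-neighbour.

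Since $R(K_5,K_4)=25$, there is an independent set $Q=\{q_1,\ldots,q_5\}$. Let $Z$ be the set of the other $20$ vertices. Let $Y_i\subset Z$ be the neighbourhood of $q_i$, and let $X_i=Z\setminus Y_i$. The \emph{type} of $x\in Z$ is
\[
A(x)=\{i \mid x\in X_i\}.
\]
Every type has at most two elements.

\begin{lemma} \label{l:basic}
The following hold for every $i$.
\begin{enumerate}
\item The types of the vertices of any triangle in $Z$ cover $\{1,\ldots,5\}$. In particular, $X_i$ and $Y_i$ are triangle-free.
\item The pair $(|X_i|,|Y_i|)$ is $(8,12)$ or $(7,13)$, and $Y_i$ has maximum degree at most $4$.
\item Every $x\in Z$ has at most $8$ non-neighbours in $Y_i$. In particular, if $|Y_i|=13$ then $Y_i$ is $4$-regular.
\item No type is empty.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A triangle whose types miss $i$ forms a $K_4$ with $q_i$. Three types that all contain $i$ cover at most four indices.

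(2) The set $X_i$ contains no red $\hK_4$, so Lemma \ref{l:clique} gives $|X_i|\leq 8$ and $|Y_i|\leq 13$. As $|Y_i|>10$, the same lemma shows that $Y_i$ has no independent $5$-set. Neighbourhoods within $Y_i$ are independent, so they have at most four vertices.

(3) These non-neighbours contain no triangle and no red $\hK_4$.

(4) Suppose $A(x)=\emptyset$. By (1), the neighbours of $x$ in $Z$ are independent, so there are at most five of them. Thus $x$ has at least $14$ non-neighbours in $Z$, and each lies in at least three of the sets $Y_i$. Since $14\cdot 3>5\cdot 8$, this contradicts (3).
\end{proof}

Call $x\in Z$ \emph{ordinary} if $|A(x)|=2$ and \emph{special} if $|A(x)|=1$. Let $p$ be the number of special vertices. Since $\sum_i|X_i|=40-p$, exactly $p$ of the sets $X_i$ have seven vertices.

For $x\in Z$, let $N(x)$ be the set of neighbours of $x$ in $Z$, and put
\begin{align*}
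d(x)&=|N(x)|, & \delta(x)&=\text{the number of special vertices in $N(x)$},\\
d_i(x)&=|N(x)\cap X_i|, & \sigma(x)&=\sum_{i\notin A(x)}\bigl(4-|N(x)\cap Y_i|\bigr).
\end{align*}
Every term of $\sigma(x)$ is non-negative. Counting the indices in the types of the neighbours of $x$ gives $\sum_{i=1}^5 d_i(x)=2d(x)-\delta(x)$. Substituting $|N(x)\cap Y_i|=d(x)-d_i(x)$ into the definition of $\sigma(x)$, we obtain
\begin{align}
d(x)&=12-d_i(x)-d_j(x)-\sigma(x)-\delta(x) && \text{if $A(x)=\{i,j\}$,} \label{eq:ord}\\
2d(x)&=16-d_i(x)-\sigma(x)-\delta(x) && \text{if $A(x)=\{i\}$.} \label{eq:spec}
\end{align}
Lemma \ref{l:basic}(3) is a version of the feasible cone condition of \cite{McRa}. It gives
\begin{equation} \label{eq:cone}
d(x)-d_i(x)=|N(x)\cap Y_i|\geq 12-|X_i| \qquad \text{for $x\in X_i$.}
\end{equation}
Together with \eqref{eq:ord}, this yields
\begin{equation} \label{eq:key}
2d_i(x)+d_j(x)+\sigma(x)+\delta(x)\leq |X_i| \qquad \text{if $A(x)=\{i,j\}$.}
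\end{equation}

\begin{lemma} \label{l:infive}
Suppose $x\in Z$ lies in an independent $5$-set of $F$. If $A(x)=\{i,j\}$, then $d(x)\geq 9$ and $d_i(x)+d_j(x)\leq 3$. If $A(x)=\{i\}$, then $d_i(x)=0$.
\end{lemma}

\begin{proof}
The red neighbourhood of $x$ contains a red $K_4$, so it has at most $12$ vertices by Lemma \ref{l:clique}(2). Hence $x$ has degree at least $12$ in $F$, which means that $d(x)\geq 7+|A(x)|$. Now apply \eqref{eq:ord} or \eqref{eq:spec}.
\end{proof}

\begin{lemma} \label{l:nofour}
No $X_i$ contains an independent $4$-set.
\end{lemma}

\begin{proof}
Since $X_i$ contains no red $\hK_4$, every vertex of $X_i$ outside an independent $4$-set of $X_i$ has at least three neighbours in that set. We make two observations.

(a) If $u$ lies in an independent $4$-set of $X_i$ and $d_i(u)\geq 3$, then $u$ is an isolated vertex of some $X_j$ with $j\neq i$. To see this, add $q_i$ to the $4$-set and apply Lemma \ref{l:infive}.

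(b) If $u$ is an isolated vertex of $X_j$, then $X_j\setminus\{u\}$ is a $K_{3,3}$. Indeed, $X_j\setminus\{u\}$ is triangle-free with at least six vertices, so it contains an independent triple. This triple forms an independent $4$-set with $u$, so each of the other vertices is adjacent to the whole triple. These other vertices are therefore independent. There cannot be four of them, since with $u$ they would form a red $K_5$ in $X_j$.

Now suppose $X_i$ has an independent $4$-set. At least nine edges join it to the rest of $X_i$, so (a) applies to one of its vertices. By (b), some $X_j$ consists of a $K_{3,3}$ and an isolated vertex. Then (a) applies to all six vertices of the $K_{3,3}$, so each is isolated in one of the other four sets $X_k$. But (b) shows that each $X_k$ has at most one isolated vertex.
\end{proof}

So $X_i$ lies in $\cR(3,4,7)$ or $\cR(3,4,8)$. Each $x\in X_i$ has at most five non-neighbours in $X_i$, because they contain neither a triangle nor an independent triple. With \eqref{eq:cone}, this gives
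\begin{equation} \label{eq:six}
d_i(x)\geq |X_i|-6 \quad\text{and}\quad d(x)\geq 6 \qquad \text{for $x\in X_i$.}
\end{equation}
Call $x\in X_i$ \emph{low in $X_i$} if $d_i(x)=|X_i|-6$. If $d(x)=6$, then $x$ is low in every $X_i$ that contains it.

If $|X_i|=8$, then by Fact \ref{f:348} at most four vertices are low in $X_i$ and $e(X_i)\geq 10$. If $|X_i|=7$, then the five non-neighbours of a low vertex form a $5$-cycle, so at most two vertices are low in $X_i$ and $e(X_i)\geq 6$.

Finally, consider $\sum_i (e(Y_i)-e(X_i))$. An edge $xz$ of $Z$ contributes $5-|A(x)|-|A(z)|$ to this sum, which is one more than its number of special ends. On the other hand,
\[
\sum_i 2e(Y_i)=4(60+p)-\sum_{x\in Z}\sigma(x) \qquad\text{and}\qquad \sum_i e(X_i)\geq 50-4p.
\]
It follows that
\begin{equation} \label{eq:edges}
e(Z)+\sum_{x \text{ special}} d(x)+\frac12\sum_{x\in Z}\sigma(x)\leq 70+6p.
\end{equation}
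In particular, $e(Z)\leq 70$ by \eqref{eq:six}.

\section{Counting edges and triangles} \label{s:counts}
We first show that $Q$ is unique, and then treat $p>0$ and $p=0$ separately.

\subsection{There is only one independent $5$-set} \label{ss:unique}
Suppose $I\neq Q$ is another. By Lemma \ref{l:infive} and \eqref{eq:six}, every $x\in I\setminus Q$ is ordinary, say of type $\{i,j\}$, and satisfies $d(x)\geq 9$ and $d_i(x)+d_j(x)\leq 3$. We have $|I\cap Q|\leq 2$ because types have at most two elements, and $|I\cap Q|\neq 1$ by Lemma \ref{l:nofour}.

Suppose $I\cap Q=\{q_i,q_j\}$. There are at least four vertices in $X_i\setminus I$. Each has at least three neighbours in $I$, hence at least two in $I\setminus Q$. So $\sum_{x\in I\setminus Q}d_i(x)\geq 8$, and the same holds for $d_j$. But the two sums add up to at most $9$.

Suppose instead that $I\subset Z$. Some vertex has $d_i(x)=1$ with $x\in X_i$, so $p\geq 1$ by \eqref{eq:six}. The $20$ numbers $d(x)$ are all at least $6$, five of them are at least $9$, and their sum is at most $140$. Hence at least ten of them equal $6$. At most $p$ of these ten vertices are special, so there are at least $20-p$ pairs $(x,i)$ with $x$ low in $X_i$. But there are at most $4(5-p)+2p=20-2p$ such pairs, a contradiction.

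Thus $Q$ is the only independent $5$-set, which has the following consequence.

\begin{lemma} \label{l:dom}
If $x\in X_i$, and $z\in Y_i$ has four neighbours in $Y_i$, then $x$ and $z$ have a common neighbour in $Y_i$.
\end{lemma}

\begin{proof}
Otherwise $x$ and those four neighbours form an independent $5$-set in $Z$.
\end{proof}

\subsection{The case $p>0$} \label{ss:special}
Let $x$ be any special vertex, say of type $\{i\}$. By Lemma \ref{l:basic}(1), two vertices of $N(x)$ can be adjacent only if their types are complementary pairs in $\{1,\ldots,5\}\setminus\{i\}$. So $N(x)$ is bipartite, and any of its vertices that is special or lies in $X_i$ is isolated in $N(x)$. Since $N(x)$ has no independent $5$-set, \eqref{eq:cone} gives
\[
d_i(x)+\left\lceil \frac{12-|X_i|}{2}\right\rceil\leq 4.
\]
Comparing with \eqref{eq:six}, we see that every special vertex is low in its set $X_i$.

Suppose $|X_i|=8$. By Fact \ref{f:348}, $x$ has a neighbour $z\in X_i$ with $d_i(z)=3$. As $z$ is not low, it is ordinary, say of type $\{i,j\}$. We have $\delta(z)\geq 1$, so \eqref{eq:key} gives $d_j(z)\leq 1$. Hence $|X_j|=7$ and $Y_j$ is $4$-regular. Now $z\in X_j$ and $x\in Y_j$, so by Lemma \ref{l:dom} they have a common neighbour in $Z$. This is impossible, because $z$ is isolated in $N(x)$.

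So $|X_i|=7$, $d_i(x)=1$ and $Y_i$ is $4$-regular. By Lemma \ref{l:dom}, no neighbour of $x$ in $Y_i$ is isolated in $N(x)$, so all these neighbours are ordinary. Therefore $\delta(x)\leq 1$, and \eqref{eq:spec} gives $d(x)+\frac12\sigma(x)\geq 7$. This holds for each of the $p$ special vertices, so \eqref{eq:edges} gives $e(Z)\leq 70-p$.

Choose $i$ with $|Y_i|=13$ and any $j\neq i$. By Section \ref{ss:unique}, the graph $F-q_j$ lies in $\cR(4,5,24)$. It has a vertex $q_i$ of degree $13$, and its number of edges is
\[
e(Z)+\sum_{k\neq j}|Y_k|\leq (70-p)+(48+p)=118.
\]
This contradicts Fact \ref{f:4524}.

\subsection{The case $p=0$}
Now every vertex of $Z$ is ordinary and every $X_i$ lies in $\cR(3,4,8)$. Each of the five graphs $X_i$ has at least four vertices of degree $3$. By \eqref{eq:key}, none of the $20$ vertices has degree $3$ in two of these graphs. So every $X_i$ has exactly four vertices of degree $3$ and is isomorphic to $\Gamma$, and every vertex $x$ of type $\{i,j\}$ has $\{d_i(x),d_j(x)\}=\{2,3\}$.

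Then \eqref{eq:key} gives $\sigma(x)=0$, and \eqref{eq:ord} gives $d(x)=7$. In other words, $Z$ is $7$-regular, and every vertex of $Y_i$ has four neighbours in $Y_i$ and three in $X_i$.

Let $V_{ij}$ be the set of vertices of type $\{i,j\}$.

\begin{lemma} \label{l:classes}
Each $V_{ij}$ consists of two adjacent vertices.
\end{lemma}

\begin{proof}
First, every $x\in V_{ij}$ has a neighbour in $V_{ij}$. Otherwise $x$ has five distinct neighbours in $X_i\cup X_j$. They are independent by Lemma \ref{l:basic}(1), contradicting Section \ref{ss:unique}.

Second, counting the adjacent ordered pairs in $X_j\times X_i$ in two ways gives
\[
3(8-|V_{ij}|)+\sum_{x\in V_{ij}}d_i(x)=3(8-|V_{ij}|)+\sum_{x\in V_{ij}}d_j(x).
\]
So exactly half of the vertices of $V_{ij}$ have degree $3$ in $X_i$.

Now suppose some $V_{ij}$ is empty, say $V_{12}$. Then $X_1$ and $X_2$ are disjoint, and $U=Y_1\cap Y_2$ has four vertices. Each has three neighbours in $X_1$ and three in $X_2$, hence exactly one in $U$. So $U$ induces $2K_2$, and by the first step the two ends of each of its edges have the same type. At most two of the types $\{3,4\}$, $\{3,5\}$, $\{4,5\}$ therefore occur, and these have an index $k$ in common. Thus $U$ is a subset of $X_k$ and a union of classes $V_{kl}$. By the second step, exactly two vertices of $U$ have degree $3$ in $X_k\cong\Gamma$. This contradicts Lemma \ref{l:gamma}.

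So each of the ten classes contains an edge. As $|Z|=20$, the lemma follows.
\end{proof}

Call an edge of $Z$ a \emph{base} if the types of its ends share exactly one index. The sum $\sum_i e(X_i)=50$ counts each base once and each of the ten edges $V_{ij}$ twice, so there are $30$ bases.

By Lemma \ref{l:basic}(1), every triangle in $Z$ contains exactly one base. If the ends of that base have types $\{i,j\}$ and $\{i,k\}$, then the third vertex, which we call the \emph{apex}, lies in $V_{lm}$, where $l$ and $m$ are the remaining indices. Since $V_{lm}$ is an edge and $F$ has no $K_4$, each base lies in at most one triangle of $Z$. Hence $Z$ has at most $30$ triangles.

Next, let $xz$ be an edge whose ends have disjoint types. We claim that it lies in at least two triangles of $Z$. For each $k\in A(x)\cup A(z)$, one end is in $X_k$ and the other is in $Y_k$, so Lemma \ref{l:dom} provides a common neighbour whose type omits $k$. No single type omits all four of these indices, which proves the claim.

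Fix $x\in V_{ij}$. Since $d_i(x)+d_j(x)=5$ and $d(x)=7$, the set $N(x)$ consists of
\begin{itemize}
\item one vertex of $V_{ij}$, which is isolated in $N(x)$;
\item three vertices joined to $x$ by a base, each with at most one neighbour in $N(x)$;
\item a set $D$ of three vertices whose types are disjoint from $\{i,j\}$, each with at least two neighbours in $N(x)$.
\end{itemize}
At most three edges of $N(x)$ leave $D$, so $2e(D)\geq 6-3$ and hence $e(D)\geq 2$. Every edge of $D$ forms a triangle with apex $x$. Summing over $x$, we find that $Z$ has at least $40$ triangles.

This contradiction proves Theorem \ref{t:25}, and with it Theorem \ref{t:main}.

\section{Adding a vertex on both sides}
We return to the language of colourings and prove Theorem \ref{t:both}.

\subsection{Part (1)}
Describe a blue $K_5-e$ as a blue triangle $T$ together with two vertices $a,b$ that are joined in blue to all of $T$. If there is no blue $\hJ$, then
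\begin{equation} \label{eq:star}
\text{every other vertex with a blue neighbour in $T$ is joined in red to $a$ and $b$.}
\end{equation}
In particular, a vertex outside a blue $K_5$ has at most one blue neighbour in it.

We first show that $R(\hK_3,\hJ)\leq 11$. Suppose a colouring of $K_{11}$ has neither graph. If there is a red triangle, it is joined in blue to the other eight vertices. These contain a blue $\hK_3$, since $R(\hK_3,\hK_3)=7$ by \cite{CH}, and adding two vertices of the red triangle gives a blue $\hJ$. So there is no red triangle, and hence there is a blue $K_5-e$, given by $T,a,b$. If $ab$ is blue, then any two of the six other vertices have a common red neighbour in $T\cup\{a,b\}$. If $ab$ is red, then by \eqref{eq:star} all six are joined in red to $T$. In both cases the six vertices form a blue $K_6$, a contradiction.

Next we check the known value $R(\hK_4,K_5-e)=19$. A colouring of $K_{19}$ with neither graph has a red $K_4$, and at least $45$ blue edges leave it. So some vertex has at least $11$ blue neighbours. Any $11$ of them contain no blue $K_4-e$, and therefore contain a red $K_4$. Any two of the other seven have two common blue neighbours in this $K_4$, so these seven form a red $K_7$, a contradiction.

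We now prove $R(\hK_s,\hJ)\leq n$, first for $(s,n)=(4,19)$ and then for $(s,n)=(5,30)$. Suppose a colouring of $K_n$ has neither graph. By the bound for $s-1$, all red degrees are at most $\Delta$, where $\Delta=10$ or $\Delta=18$ respectively. There is no blue $K_5$, because at least $4(n-5)>5\Delta$ red edges would leave it. By the previous paragraph or by Theorem \ref{t:main}, there is a blue $K_5-e$, given by $T,a,b$. The edge $ab$ is red.

Let $B$ be the set of vertices outside $T\cup\{a,b\}$ that have a blue neighbour in $T$. By \eqref{eq:star}, $B$ is joined in red to $a$ and $b$, so it contains no red $\hK_{s-2}$. Each $t\in T$ has at least $n-5-\Delta$ blue neighbours in $B$.

If $s=4$, then $t$ has at least four blue neighbours in $B$. Since $\hK_2$ is an edge plus an isolated vertex, $B$ has no red edge. This gives a blue $K_5$, a contradiction.

If $s=5$, then $|B|\leq 10$, and each $t\in T$ has at least seven blue neighbours in $B$. As $3\cdot 7>2\cdot 10$, some $y\in B$ is joined in blue to all of $T$. Applying \eqref{eq:star} to $T,a,y$ shows that $y$ is joined in red to the rest of $B$. The rest of $B$ has at least six vertices and so contains a red edge. Hence $B$ contains a red $\hK_3$, a contradiction.

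\subsection{Part (2)}
Suppose a colouring of $K_{25}$ has no red $\hK_5$ and no blue $\hK_4$. It has a red $K_5$, say $Q$, by \cite{Bo, CSR}, and a blue $K_4$, say $K$, by Theorem \ref{t:25}. They share at most one vertex. Each of the at least three vertices of $K\setminus Q$ has at least two blue neighbours in $Q\setminus K$. Each vertex of $Q\setminus K$ has at most one blue neighbour in $K$. So the number of blue edges between $K\setminus Q$ and $Q\setminus K$ is at least $6$ and at most $5$, which is absurd.

\subsection{Part (3)}
Suppose a colouring of $K_{46}$ has no monochromatic $\hK_5$. By \cite{AnMc46} it has a monochromatic $K_5$, which we may take to be red. At least $3\cdot 41=123$ blue edges leave it, so one of its vertices has at least $25$ blue neighbours. By part (2), these contain a red $\hK_5$ or a blue $\hK_4$. In the second case, adding that vertex gives a blue $\hK_5$. This contradiction finishes the proof of Theorem \ref{t:both}.

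\section{Concluding remarks} \label{s:end}
Theorem \ref{t:main} settles all one-vertex extensions of $K_5$. For a graph $H$ obtained by adding one vertex to $K_5-e$, our answer is incomplete.

Theorem \ref{t:both}(1) gives $R(K_5,H)=R(K_6-P_3,H)=30$ when the new vertex has degree at most $1$, and for one of the three extensions of degree $2$.

If the new vertex has degree at least $4$, then $R(K_5,H)>30$. Indeed, $H$ then contains $K_5$ or $K_6-2K_2$, and the latter is avoided by a standard blow-up (compare \cite{ZC}). Take a graph in $\cR(3,5,13)$. Replace the vertices of an independent $4$-set by blue triangles and the other nine vertices by blue edges. Join the parts in blue along the edges of the graph, and in red otherwise. This colouring of $K_{30}$ has no red $K_5$. A set of vertices whose red edges form a matching meets parts that span an independent set or a complete bipartite graph, and each side accounts for at most two vertices unless it is a single triangle. Two triangles are never joined in blue, so such a set has at most five vertices.

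We have not decided the other two extensions of degree $2$, or the three extensions of degree $3$.

\end{document}
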